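\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\DeclareMathOperator{\scott}{sc}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\zee}{\mathbb{Z}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\gp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Scott complexity and adjoining roots]{Scott complexity and
  adjoining roots:\\ a short proof of Louder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scott complexity, adjoining roots, groups acting on trees}
\subjclass[2020]{Primary: 20F65; Secondary: 20E06, 20E08}

\begin{document}

\begin{abstract}
  Louder proved that adjoining roots to a finitely generated group
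  cannot raise its Scott complexity, and determined when the
  complexity stays the same. We give a short proof of the full
  theorem, torsion included, by counting orbits of half-edges over a
  Bass--Serre tree.
\end{abstract}

\maketitle

\section{Introduction}

In his work on the Krull dimension of limit groups, Louder needed to
know what adjoining roots does to a Grushko decomposition
\cite{louder-arxiv,louder}. This paper gives a new proof of his
answer. It uses only Grushko decompositions, elementary Bass--Serre
theory \cite{serre}, and Stallings folds.

\begin{definition}[\cite{scott,swarup,louder-arxiv}]
  A \emph{Grushko decomposition} of a finitely generated group $G$ is
  a factorization $G=G_1*\dots*G_p*\free_q$, where $\free_q$ is free
  of rank $q$ and each $G_j$ is nontrivial, freely indecomposable and
  not infinite cyclic. The pair $\scott(G)=(q-1,p)$ depends only on
  $G$ and is its \emph{Scott complexity}. Pairs are ordered
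  lexicographically.
\end{definition}

Call $\gamma\in G$ \emph{indivisible} if $\gamma=g^k$ with $g\in G$
forces $k=\pm1$. Given $\gamma_1,\dots,\gamma_n\in G$ and integers
$k_i\geq2$, put
\[
  G'=\gp{G,r_1,\dots,r_n\mid r_i^{k_i}=\gamma_i}.
\]
Conjugating $\gamma_i$ and $r_i$ by the same element of $G$ only
changes the presentation of $G'$.

\begin{theorem}[Louder {\cite[Theorem 1.2]{louder-arxiv},
    \cite[Theorem 1.3]{louder}}]
  \label{main}
  Let $G$ be finitely generated and let $\gamma_1,\dots,\gamma_n$ be
  indivisible. Assume that $\gamma_i$ is not conjugate to $\gamma_j$
  for $i\neq j$, and is not conjugate to $\gamma_j^{-1}$ for any
  $i,j$. Let $H$ be a quotient of $G'$ in which $G$ embeds, regard $G$
  as a subgroup of $H$, and let $h_i$ be the image of $r_i$. Then
  $\scott(G)\geq\scott(H)$.

  Suppose that $\scott(G)=\scott(H)$ and that $\zee_2$ is not a free
  factor of $H$. Then, after renumbering the $\gamma_i$ and
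  conjugating each of them in $G$, there are $m\leq n$, a free
  subgroup $F\leq G$, and Grushko decompositions
  \begin{align*}
    G&=G_1*\dots*G_p*\bigl(\gp{\gamma_1}*\dots*\gp{\gamma_m}*F\bigr),\\
    H&=H_1*\dots*H_p*\bigl(\gp{h_1}*\dots*\gp{h_m}*F\bigr),
  \end{align*}
  with the free parts in parentheses, such that:
  \begin{itemize}
  \item each $\gamma_i$ with $i>m$ lies in some $G_j$;
  \item $G_j\leq H_j$, and $H_j$ is the image of the group $G_j'$
    obtained from $G_j$ by adjoining the roots $r_i$ of those
    $\gamma_i$ which it contains;
  \item $G'=G_1'*\dots*G_p'*\gp{r_1}*\dots*\gp{r_m}*F$.
  \end{itemize}
\end{theorem}

The hypothesis on $\zee_2$ is needed
\cite[Example 1.3]{louder-arxiv}. So is the case $i=j$ of the
hypothesis on inverses.

\begin{example}
  Let $H=\gp{x}*\gp{y}=\zee_4*\zee_4$, let $h=x^2y^2$, and let
  $G=\gp{x}*\gp{h^{-1}yh}\leq H$. Then $H=\gp{G,h}$ and
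  $\scott(G)=\scott(H)$. The element
  $\gamma=h^3=x^2\cdot h^{-1}y^2h$ is indivisible in $G$, but it is
  neither conjugate into a factor nor a generator of a free factor.
  It is inverted by $x^2$.
\end{example}

The subject goes back to Lyndon's theorem that the solutions of
$a^2b^2=c^2$ in a free group commute \cite{lyndon}. For one root and
free groups $G$ and $H$, Theorem~\ref{main} is due to Baumslag
\cite{baumslag}. Much stronger inequalities are now known for free
groups. Louder and Wilton prove a dependence theorem using stackings
\cite{louder-wilton}, and Shomroni and Ta~Shma reprove and extend it
using polymatroids \cite[Appendix B]{shomroni}. These results do not
cover arbitrary free products, for which we know of no proof other
than Louder's. That generality has found use: Nyberg-Brodda applies
Theorem~\ref{main} to groups with torsion in his proof of
P.~M.~Neumann's conjecture on one-relator groups \cite{nyberg}.

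The outline of our argument is Louder's. He represents $G'$ by a space
mapping to a space for $H$, and shows that if the complexities agree
then the fibres over edges are forests. A leaf then yields a free
factor. (He credits Bestvina with this use of fibres, in a proof of a
theorem of Shenitzer.) Our graphs $B_x$ are these fibres, seen from
the Bass--Serre tree of $H$. The count in Section~\ref{gluing} is an
equivariant form of his count of boundary components along a maximal
tree \cite[\S2.2.2]{louder-arxiv}, and he too pushes subgraphs from
one fibre to the next.

The simplification lies in the case of equality. In
\cite{louder-arxiv} the count is followed by a reduction to graphs of
free groups. Then Sections 3--5 introduce moves on graphs of spaces,
minimize a second complexity, classify the minima, and cut them into
cylinders. We observe that equality in the count already prevents a
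cycle in a fibre from branching when it is pushed across a vertex
(Lemma~\ref{monochrome}). The cycle therefore travels along a whole
line, and two axes coincide. This replaces the reduction and those
three sections. Working over the tree also removes the need for
relative graphs and their immersions.

\section{Trees, folds, and graphs of cosets}

Let $T$ be a minimal Bass--Serre tree for a Grushko decomposition of
$H$. Its edge stabilizers are trivial, and its nontrivial vertex
stabilizers are the conjugates of the factors outside the free part.
All actions on graphs are without inversions. A vertex is
\emph{singular} if its stabilizer is nontrivial. If a group $K$ acts
on a connected graph $Z$ with finite quotient, let $p(Z)$ be the
number of orbits of singular vertices, and put
\[
  c(Z)=\bigl(b_1(Z/K)-1,\ p(Z)\bigr).
\]
Thus $c(T)=\scott(H)$.

\subsection{Folds}

The two results of this subsection are standard consequences of
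folding, in the spirit of
\cite{stallings,bestvina-feighn,kwm,scott,swarup}. We prove them in
the form we need. Note first that if two vertices $y,y'$ in different
orbits are equivariantly identified, the resulting vertex has
stabilizer $\gp{\Stab(y),\Stab(y')}$. So $p$ drops by one if both are
singular, and is otherwise unchanged.

\begin{lemma}
  \label{fold}
  Let $H$ act on a connected graph $Z$ with finite quotient, and let
  $Z\to T$ be an equivariant map taking edges to edges. Then
  $c(Z)\geq\scott(H)$. If equality holds, then $Z$ is a tree and each
  of its nontrivial vertex stabilizers is a vertex stabilizer of $T$.
\end{lemma}

\begin{proof}
  Induct on the number of edges of $Z/H$. If the map is locally
  injective then it is an isomorphism, as $T$ is minimal. Otherwise
  two distinct edges $e,e'$, running from a common vertex to $y$ and
  $y'$, have the same image. They lie in different orbits, since $H$
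  acts freely on the edges of $T$. Identify $ge$ with $ge'$ for all
  $g\in H$. The result $Z'$ maps to $T$ and has one orbit of edges
  fewer.

  If $y$ and $y'$ are in the same orbit then $b_1$ of the quotient
  drops. If not, $b_1$ is unchanged, and $p$ drops if both are
  singular. In these cases $c(Z)>c(Z')\geq\scott(H)$.

  In the remaining case we may assume that $\Stab(y')=1$ and
  $y\notin Hy'$. Then $c(Z)=c(Z')$, and the two graphs have the same
  nontrivial vertex stabilizers. Make the identifications one $g$ at a
  time. The vertex $gy'$ takes part in only one of them, so each folds
  two edges with distinct terminal vertices and is a homotopy
  equivalence. Hence $Z\to Z'$ is $\pi_1$-injective, and $Z$ is a tree
  if $Z'$ is.
\end{proof}

\begin{corollary}
  \label{generate}
  Let $\scott(H)=(q-1,p)$. Suppose that $H$ is generated by $q$
  elements together with nontrivial subgroups $H_1,\dots,H_p$, each
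  fixing a vertex of $T$. Then the natural map
  $K=H_1*\dots*H_p*\free_q\to H$ is an isomorphism, and this is a
  Grushko decomposition.
\end{corollary}

\begin{proof}
  If $T$ is a point there is nothing to prove. Otherwise let $S$ be a
  Bass--Serre tree for the given factorization of $K$. Map it
  equivariantly to $T$, sending edges to edge paths of positive
  length, not necessarily reduced, and subdivide. The kernel $N$ of
  $K\to H$ acts freely on $S$. So $Z=S/N$ has fundamental group $N$,
  has each $H_j$ as a vertex stabilizer, and has $c(Z)=(q-1,p)$. Apply
  Lemma~\ref{fold}.
\end{proof}

\subsection{Graphs of cosets}

Number the $\gamma_i$ so that those which are hyperbolic in $T$ are
$\gamma_1,\dots,\gamma_m$. For $i\leq m$, let $A_i$ be the common axis
of $\gamma_i$ and $h_i$. For $i>m$, the element $\gamma_i\neq1$ fixes
exactly one vertex $u_i$, and $h_i$ fixes $u_i$ because it commutes
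with $\gamma_i$.

Since $G$ is finitely generated, it preserves a subtree $U\subset T$
with finite quotient $X=U/G$. This subtree contains every $A_i$ and
every $u_i$. The group $G$ is the free product of the vertex groups of
$X$ and a free group of rank $b_1(X)$. Refine this to a Grushko
decomposition. Either some vertex group adds to the free part, or each
nontrivial vertex group supplies at least one factor $G_j$. Hence
\begin{equation}
  \label{first}
  \scott(G)\geq c(U),
\end{equation}
and if equality holds then the nontrivial vertex groups are freely
indecomposable and not infinite cyclic.

\begin{definition}[Graph of cosets]
  Let $B$ be the bipartite graph with
  \[
    \text{vertices }\ H/G\ \sqcup\ \bigsqcup_{i\leq m}H/\gp{h_i},
    \qquad
    \text{edges }\ \bigsqcup_{i\leq m}H/\gp{\gamma_i},
  \]
  in which $g\gp{\gamma_i}$ joins $gG$ to $g\gp{h_i}$. The
  \emph{support} of $gG$ is the tree $gU$. The support of $g\gp{h_i}$,
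  and of $g\gp{\gamma_i}$, is the line $gA_i$. For a vertex or edge
  $x$ of $T$, let $B_x$ be the subgraph of $B$ consisting of the
  vertices and edges whose supports contain $x$.
\end{definition}

If $e$ is an edge of $T$ at a vertex $v$, then $B_e\subset B_v$. Each
edge of $B_v$ has a line as its support, so it lies in $B_e$ for
exactly two edges $e$ at $v$. We call this pair its \emph{colour} at
$v$.

For each vertex of $B$ take a copy of its support, called its
\emph{sheet}. The disjoint union $Z_0$ of the sheets carries an action
of $H$ and maps equivariantly to $T$. The quotient $Z_0/H$ is the
disjoint union of $X$ and the circles $A_i/\gp{h_i}$. Form a graph $Z$
from $Z_0$ by gluing
\begin{enumerate}
\item[(a)] the sheets at the two ends of each edge of $B$, along the
  support of that edge;
\item[(b)] the sheets of $gG$ and $gh_iG$ at the single vertex $gu_i$,
  for all $g\in H$ and $i>m$.
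\end{enumerate}
Then $H$ acts on $Z$, which still maps to $T$. It is connected because
$G$ and the $h_i$ generate $H$. Theorem~\ref{main} rests on the next
two statements, proved in Sections~\ref{gluing} and~\ref{pushing}.

\begin{theorem}
  \label{count}
  We have $c(U)\geq c(Z)$. If equality holds and no vertex stabilizer
  of $Z$ has order two, then:
  \begin{enumerate}
  \item[$(\ast)$] for each vertex $v$ of $T$ there is a forest
    $\Phi_v\subset B_v$ such that, for every edge $e$ at $v$, the ends
    of each edge of $B_e$ are joined by a path in $\Phi_v\cap B_e$.
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{forest}
  If $(\ast)$ holds then $B_e$ is a forest for every edge $e$ of $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
  By \eqref{first}, Theorem~\ref{count} and Lemma~\ref{fold},
  \[
    \scott(G)\geq c(U)\geq c(Z)\geq\scott(H).
  \]
  Suppose that equality holds and that $\zee_2$ is not a free factor
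  of $H$. By Lemma~\ref{fold} no vertex stabilizer of $Z$ has order
  two. So every $B_e$ is a forest. It is finite, since its vertices
  are the edges of $Z_0$ over $e$ and these lie in distinct orbits.

  For $i\leq m$, let $\lambda_i$ be the loop $A_i/\gp{\gamma_i}\to X$.
  We claim that for every nonempty $I\subset\{1,\dots,m\}$, some edge
  of $X$ is crossed exactly once in total by the $\lambda_i$ with
  $i\in I$. Choose an edge $e$ of one of their axes, and keep only the
  edges $g\gp{\gamma_i}$ of $B_e$ with $i\in I$. They form a nonempty
  finite forest, which has a leaf. Its vertices $g\gp{h_i}$ have
  valence $k_i\geq2$, so after translating $e$ we may assume that the
  leaf is the coset $G$. The edges at this vertex are the cosets
  $g\gp{\gamma_i}$ with $g\in G$, $i\in I$ and $g^{-1}e\subset A_i$.
  They correspond bijectively to the crossings of the image of $e$ in
  $X$. This proves the claim.

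  So, after renumbering, there are edges $e_1,\dots,e_m$ of $X$ such
  that $\lambda_i$ crosses $e_i$ exactly once and $\lambda_j$ avoids
  $e_i$ for $j>i$. Deleting $e_1$ leaves a connected graph of groups,
  which carries all the vertex groups and the loops representing
  $\gamma_2,\dots,\gamma_m$. The group $G$ is the free product of its
  fundamental group and a conjugate of $\gp{\gamma_1}$. Delete
  $e_2,\dots,e_m$ in turn. After conjugating the $\gamma_i$, we obtain
  \[
    G=G_1*\dots*G_p*\gp{\gamma_1}*\dots*\gp{\gamma_m}*F,
  \]
  where $F$ is free and the $G_j$ are the stabilizers of
  representatives of the singular orbits of $U$. This is a Grushko
  decomposition, by equality in \eqref{first}.

  Conjugate each $\gamma_i$ with $i>m$ so that $u_i$ is one of these
  representatives. Then $\gamma_i$ lies in some $G_j$, and the stated
  factorization of $G'$ can be read from its presentation. The image
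  $H_j$ of $G_j'$ fixes the same vertex of $T$ as $G_j$. Finally, $H$
  is generated by $H_1,\dots,H_p$, the elements $h_1,\dots,h_m$, and a
  basis of $F$. Since $\scott(H)=\scott(G)$, Corollary~\ref{generate}
  gives the stated decomposition of $H$.
\end{proof}

\section{Gluing stars}
\label{gluing}

Put $Y=Z/H$. The gluings (b) identify vertices in the same orbit, so
$Y$ is obtained from $X$ by identifying the images of $x$ and $h_ix$
for each vertex or edge $x$ of each $A_i$.

\begin{lemma}
  \label{betti}
  $b_1(Y)\leq b_1(X)$.
\end{lemma}

\begin{proof}
  We show that $H^1(Y;\mathbb{Q})\to H^1(X;\mathbb{Q})$ is injective.
  Suppose that a $1$-cochain $\omega$ on $Y$ pulls back to $df$, and
  view $f$ as a $G$-invariant function on the vertices of $U$. On
  $A_i$ the cochain $df$ is $h_i$-invariant, so $f(h_ix)-f(x)$ is a
  constant $t_i$. Then $k_it_i=f(\gamma_ix)-f(x)=0$. Hence $f$
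  descends to $Y$, where $\omega=df$.
\end{proof}

Cut every edge of $Z_0$ at its midpoint. This leaves a disjoint union
of \emph{stars}, each consisting of a vertex and its half-edges, which
we call \emph{arms}. The stars over a vertex $v$ of $T$ are the
vertices of $B_v$. The arms over the half-edge $(v,e)$ are the
vertices of $B_e$.

A \emph{hinge} is an edge of $\bigsqcup_vB_v$. To \emph{close} a hinge
over $v$ of colour $\{e,e'\}$, identify the centres of the stars at
its ends, their arms over $(v,e)$, and their arms over $(v,e')$.
Closing an $H$-invariant set of hinges gives another disjoint union of
stars, on which $H$ acts. If $\Sigma_v\subset B_v$ consists of all the
vertices and the closed hinges, then the new stars over $v$ are the
components of $\Sigma_v$. The new arms over $(v,e)$ are the components
of $\Sigma_v\cap B_e$. Closing all hinges and making the gluings (b)
gives the stars of $Z$. As $H$ acts freely on the edges of $T$, at
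every stage we have:
\begin{equation}
  \label{freeness}
  \text{if arms $\alpha$ and $g\alpha$ lie over the same half-edge of
    $T$, then $g=1$.}
\end{equation}

Let $a$, $s$ and $p$ count the orbits of arms, of stars, and of
singular stars at a given stage, and put
\[
  \kappa=a-2s+p.
\]
For the stars of a graph, $a-2s$ is $-2$ times the Euler
characteristic of the quotient. So $\kappa$ starts at
$2b_1(X)-2+p(U)$ and ends at $2b_1(Y)-2+p(Z)$.

\begin{proof}[Proof of Theorem~\ref{count}]
  Choose a spanning tree in each component of the finite graph
  $(\bigsqcup_vB_v)/H$, and let $\Phi=\bigsqcup_v\Phi_v$ be the
  preimage of their union. We pass from $Z_0$ to $Z$ in two steps.

  \smallskip\noindent\textbf{Step 1: close the hinges of $\Phi$, one
    orbit at a time.}
  Neither $p$ nor $\kappa$ increases. Indeed, each hinge joins stars
  $x,x'$ in different orbits, so $s$ drops by one. It identifies two
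  arms of $x$ with two arms of $x'$. Thus $a$ drops by two, unless the
  two arms of $x$ lie in one orbit and so do the two arms of $x'$. In
  that case $x$ and $x'$ are both singular, and $a$ and $p$ each drop
  by one.

  \smallskip\noindent\textbf{Step 2: close the other hinges and make
    the gluings \textup{(b)}.}
  Only stars in the same orbit are now joined, so $s$ does not change.
  Let $x$ be a star produced by Step~1 and $\bar x$ its image in $Z$.
  Let $\ell(x)\geq0$ be the number of orbits of arms lost in passing
  from $Hx$ to $H\bar x$. Call $x$ \emph{new} if $\bar x$ is singular
  and $x$ is not. Each new orbit adds one to $p$. The following claim
  therefore shows that $\kappa$ does not increase.

  \smallskip\noindent\emph{Claim. If $x$ is new then $\ell(x)\geq1$,
    and if also $\ell(x)=1$ then $\Stab(\bar x)$ has order two.}

  \smallskip
  Since $\Stab(x)=1$, the arms of $x$ lie in distinct orbits. The
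  gluings (b) involve only singular stars, so $\Stab(\bar x)$ is
  generated by those $g\neq1$ for which some hinge joins $x$ to $gx$.
  Such a hinge identifies $\alpha_1$ with $g\beta_1$ and $\alpha_2$
  with $g\beta_2$, where $\alpha_1\neq\alpha_2$ and $\beta_1,\beta_2$
  are arms of $x$. By \eqref{freeness}, $\alpha_1\neq\beta_1$ and
  $\alpha_2\neq\beta_2$. Hence $\ell(x)\geq1$.

  If $\ell(x)=1$, then just one pair $\{\alpha,\beta\}$ of distinct
  arms of $x$ ends up in a common orbit. So
  $\{\alpha_1,\beta_1\}=\{\alpha_2,\beta_2\}=\{\alpha,\beta\}$, and
  $g$ interchanges the half-edges of $T$ below $\alpha$ and $\beta$.
  At most one element of $H$ does this, and its square is trivial.
  This proves the claim.

  \smallskip
  The two steps give
  \[
    2b_1(Y)+p(Z)\leq2b_1(X)+p(U).
  \]
  Together with Lemma~\ref{betti}, this gives $c(Z)\leq c(U)$.

  \smallskip\noindent\textbf{The case of equality.}
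  Suppose that $c(Z)=c(U)$ and that no vertex stabilizer of $Z$ has
  order two. Then both steps preserve $\kappa$. By the claim, no star
  is new and $\ell(x)=0$ for all $x$.

  Let $e$ be an edge at $v$. The two ends of an edge of $B_e$ give
  arms over $(v,e)$ which are identified in $Z$. Since $\ell=0$, they
  were in the same orbit after Step~1, and so were already equal by
  \eqref{freeness}. That is, the two ends are joined in
  $\Phi_v\cap B_e$.

  It remains to see that $\Phi$ is a forest. Step~2 preserves $p$, and
  $p(Z)=p(U)$, so Step~1 preserves $p$ too. It therefore never joins
  two singular stars, and each component of $\Phi/H$ is a tree with at
  most one singular vertex. An embedded cycle in $\Phi$ would project
  onto a subtree with at least two leaves. At a vertex $w$ of the
  cycle above a leaf, some $g\neq1$ carries one of the two edges of
  the cycle to the other. This element fixes $w$, since $H$ preserves
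  the bipartition. So every leaf is singular, a contradiction.
\end{proof}

\section{Pushing cycles}
\label{pushing}

\begin{lemma}[Cycles do not branch]
  \label{monochrome}
  If $(\ast)$ holds, then all edges of an embedded cycle
  $C\subset B_v$ have the same colour at $v$.
\end{lemma}

\begin{proof}
  Let $b$ be an edge of $B_v$ of colour $\{e,e'\}$. The reduced path
  in the forest $\Phi_v$ joining the ends of $b$ is unique, so by
  $(\ast)$ it lies in both $B_e$ and $B_{e'}$. Adding $b$ to it gives
  a mod~$2$ cycle $z_b$, possibly zero, all of whose edges have the
  colour of $b$. Now $C=\sum_{b\in C}z_b$, because the difference is a
  cycle in $\Phi_v$. So the edges of $C$ of any one colour form a
  mod~$2$ cycle, which must be empty or all of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forest}]
  Suppose that $C$ is an embedded cycle in $B_e$. The supports of its
  edges are lines through $e$. By Lemma~\ref{monochrome}, whenever
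  these lines all share an edge of $T$, they also share the next edge
  in either direction. So they are all the same line.

  Since $B$ is bipartite, $C$ passes through a coset of $G$. After
  translating, we may assume that $C$ contains distinct edges
  $\gp{\gamma_i}$ and $g\gp{\gamma_j}$ with $g\in G$. Then $A_i=gA_j$.
  The elements of $G$ which preserve this line and its orientation
  form an infinite cyclic group, as edge stabilizers are trivial. Both
  $\gamma_i$ and $g\gamma_jg^{-1}$ generate it, as they are
  indivisible. Hence $g\gamma_jg^{-1}=\gamma_i^{\pm1}$. By hypothesis
  $i=j$ and the sign is positive. So $g$ commutes with $\gamma_i$,
  preserves $A_i$ and its orientation, and lies in $\gp{\gamma_i}$.
  The two edges are therefore equal, a contradiction.
\end{proof}

\end{document}
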